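# The Stone-type dualities for separation logics from one lemma about boxes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Docherty and Pym [DP] prove topological dualities for the algebras of the bunched logics (I)LGL and (B)BI. Their main theorem extends these to the first-order structures that interpret Separation Logic: *(B)BI hyperdoctrines are dually equivalent to indexed (B)BI spaces.*

**Previous proofs.** The proof in [DP] starts from Stone and Esakia duality. It constructs prime filters by applying a Zorn-type extension lemma to ten "prime predicates", and it omits several verifications, including the one for propositional morphisms.

Parts of the theorem can be reached in other ways.

- The propositional part belongs to the extended Priestley duality of Goldblatt [G] and Urquhart [U]. Jipsen and Litak [JL] obtained the BI case independently.
- Lenke, Urbat and Milius [LUM] derive Goldblatt's duality and correspondence results uniformly, using monoidal adjunctions, tensor products of semilattices and the Vietoris monad.
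- Hyperdoctrines without multiplicative connectives were dualized by Coumans [C] in the Boolean case. Van Gool and Marquès [GM] treat the coherent and intuitionistic cases, with Beck–Chevalley conditions for all pullbacks, by showing that interpolation is self-dual and that adjoints are dual to openness.

**What is new.**

1. *A complete proof from one elementary lemma* (Sections 3 and 4). Each law to be dualized says that two closed sets meet the same boxes. This holds for the monoid laws, for preservation of the product and its residuals, and for the Beck–Chevalley conditions. Each step is therefore an equivalence and proves both directions at once. We assume only the classical Priestley–Esakia–Stone duality. We construct no filters, and we use no duality for operators, tensor products, hyperspaces or interpolation theorem.

2. *A correction* (Section 5). The intuitionistic first-order theorem is false as printed, because one condition is missing from the definitions of indexed BI spaces and their morphisms. We give counterexamples and prove the theorem with that condition added and the algebraic side unchanged. We also identify the exact dual of the printed category. The (I)LGL, (B)BI and Boolean first-order theorems are proved as printed.

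Section 6 derives the De Morgan and sub-classical dualities of [DP] in the same way.

The lemma itself has classical sources. Part (a) is the compactness argument behind Esakia's lemma, as used in [SV]. Part (b) is a geometric form of the representation of operators [JT, G], closely related to Fraser's work on tensor products [F]. We prove it by the grid refinement familiar from product measures. Using one relation for an operation and its residuals is the viewpoint of gaggle theory [D]. The contribution is the direct reduction of the whole theorem to this lemma.

## 2. Definitions and statement

### The classical input

A *Priestley space* is a compact space $X$ with a partial order such that, whenever $x\not\le y$, some clopen upset contains $x$ but not $y$. It is Hausdorff, and the sets ${\uparrow}x$ and ${\downarrow}x$ are closed. Write $D(X)$ for the lattice of clopen upsets, $\bar a$ for the complement of $a$, and $X^\partial$ for $X$ with the reverse order. Thus $D(X^\partial)=\{\bar a: a\in D(X)\}$. We allow empty spaces and one-element algebras.

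**Classical duality** [P, E]. The functor $D$, with $Dg=g^{-1}$, is a dual equivalence between Priestley spaces with continuous monotone maps and bounded distributive lattices. Its inverse is the prime filter functor $\mathrm{Pr}$. The natural isomorphisms are $\theta(a)=\{F:a\in F\}$ and $\eta(x)=\{a:x\in a\}$.

It restricts to a duality between Heyting algebras and *Esakia spaces*, those in which ${\downarrow}U$ is clopen for each clopen $U$. *Esakia morphisms* are the continuous maps with $g[{\uparrow}x]={\uparrow}gx$. The lattice $D(X)$ is Boolean exactly when the order is equality.

### Algebras and spaces

An operation $*$ is *residuated* if there are operations $/$ and $\backslash$ with
$$a*b\le c\iff a\le c/b\iff b\le a\backslash c .$$
An *ILGL algebra* is a Heyting algebra with such operations. In a *BI algebra*, $*$ is also commutative and associative, with a unit $1$. Homomorphisms preserve all operations.

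Let $X$ be a Priestley space and let $\circ:X^2\to\mathcal P(X)$, extended to subsets by taking unions. Put
$$a\bullet b={\uparrow}(a\circ b),\qquad c/b=\{x:({\uparrow}x)\circ b\subseteq c\},\qquad a\backslash c=\{y:a\circ{\uparrow}y\subseteq c\}.$$
Call $\circ$ *admissible* if:

- **(S1)** $D(X)$ is closed under these three operations.
- **(S2)** If $z\notin x\circ y$, there are $a,b\in D(X)$ with $x\in a$, $y\in b$ and $z\notin a\bullet b$.

In that case
$$z\in x\circ y\iff z\in a\bullet b\ \text{ for all } a,b\in D(X)\text{ with } x\in a,\ y\in b. \tag{1}$$
So $T=\{(x,y,z):z\in x\circ y\}$ is the complement of the union of the sets $a\times b\times\overline{a\bullet b}$. Hence **$T$ is a closed downset of $X\times X\times X^\partial$**, and the arrows ${\uparrow}$ in the three operations can be deleted. Some conditions in [DP] contain similar auxiliary steps along the order. They are redundant for the same reason, and we omit them.

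An *ILGL space* is an Esakia space with an admissible $\circ$. A *BI space* also has a set $E\in D(X)$, and satisfies
$$x\circ y=y\circ x,\qquad (x\circ y)\circ z\subseteq x\circ(y\circ z),\qquad x\circ E={\uparrow}x. \tag{2}$$
The last equation combines Unit Existence and Coherence of [DP].

A *morphism* is an Esakia morphism $g:X\to X'$ satisfying the conditions below. For BI spaces we also require $g^{-1}E'=E$.

- **(Forth)** If $z\in x\circ y$, then $gz\in gx\circ' gy$.
- **(Back 1)** If $z'\in gx\circ' y'$, then $z\in x\circ y$ for some $y,z$ with $y'\le gy$ and $gz\le z'$.
- **(Back 2)** If $z'\in x'\circ' gy$, then $z\in x\circ y$ for some $x,z$ with $x'\le gx$ and $gz\le z'$.
- **(Back 3)** If $gz\in x'\circ' y'$, then $z\in x\circ y$ for some $x,y$ with $x'\le gx$ and $y'\le gy$.

### Hyperdoctrines and indexed spaces

Let $\mathcal C$ be a category with finite products, with diagonals $\Delta_S$ and projections $\pi_\Gamma:\Gamma\times S\to\Gamma$. A *BI hyperdoctrine* is a functor $P$ from $\mathcal C^{\rm op}$ to BI algebras such that:

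- **(H1)** For each $S$ there is an equality predicate $e_S\in P(S\times S)$ with $e_S\le a\iff P(\Delta_S)a=\top$.
- **(H2)** Each $P(\pi_\Gamma)$ has a left adjoint $\exists$ and a right adjoint $\forall$.
- **(H∃)** $\exists\, P(s\times \mathrm{id}_S)=P(s)\,\exists$ for all $s:\Gamma\to\Gamma'$.
- **(H∀)** $\forall\, P(s\times \mathrm{id}_S)=P(s)\,\forall$ for all $s:\Gamma\to\Gamma'$.

A morphism $(L,\tau):P\to P'$ consists of a finite-product-preserving functor $L:\mathcal C\to\mathcal C'$ and a natural family of homomorphisms $\tau:P\to P'L$ preserving equality, $\exists$ and $\forall$.

For a continuous monotone map $p$, put
$$\exists_p a={\uparrow}p[a],\qquad \forall_p a=\overline{{\downarrow}p[\bar a]}.$$
For a commutative square of such maps
$$\begin{array}{ccc} Y&\xrightarrow{\ h\ }&Y'\\ {\scriptstyle p}\downarrow&&\downarrow{\scriptstyle p'}\\ Z&\xrightarrow{\ k\ }&Z'\end{array}$$
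consider two conditions, each the order dual of the other:

- **(∃)** If $p'y'\le kz$, then $py\le z$ and $y'\le hy$ for some $y$.
- **(∀)** If $p'y'\ge kz$, then $py\ge z$ and $y'\ge hy$ for some $y$.

An *indexed BI space*, as defined in [DP], is a functor $R$ from $\mathcal C$ to BI spaces such that:

- **(I1)** The range of each $R(\Delta_S)$ is clopen.
- **(I2)** For $p=R(\pi_\Gamma)$, both $\exists_p$ and $\forall_p$ preserve clopen upsets.
- **(I3)** The squares $(p,p',h,k)=(R\pi_\Gamma,\,R\pi_{\Gamma'},\,R(s\times\mathrm{id}_S),\,Rs)$ satisfy (∃).

A morphism $(L,\lambda):R\to R'$ consists of a finite-product-preserving functor $L:\mathcal C'\to\mathcal C$ and a natural family of BI space morphisms $\lambda:RL\to R'$ such that:

- **(M1)** If $R'(\Delta_S)y'\le\lambda_{S\times S}x$, then $R(\Delta_{LS})y\le x$ for some $y$.
- **(M2)** The squares $(R\pi_{L\Gamma},\,R'\pi_\Gamma,\,\lambda_{\Gamma\times S},\,\lambda_\Gamma)$ satisfy (∃).

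In [DP], (I3), (M1) and (M2) are called Pseudo Epi, Lift and Morphism Pseudo Epi.

The *LGL* and *BBI* versions of all these notions require the algebras to be Boolean and the orders to be equality. Then (∃) and (∀) coincide, and both are the quasi-pullback condition of [DP].

> **Theorem.** The functors $D$ and $\mathrm{Pr}$, with $\theta$ and $\eta$ (applied pointwise in the indexed cases), give dual equivalences between:
>
> 1. ILGL, LGL, BI or BBI algebras and the corresponding spaces;
> 2. BBI hyperdoctrines and indexed BBI spaces;
> 3. BI hyperdoctrines and indexed BI spaces, where the squares in (I3) and (M2) are also required to satisfy (∀).
>
> Without that requirement, indexed BI spaces are dual to the category obtained from BI hyperdoctrines by deleting (H∀) and preservation of $\forall$.

## 3. The box lemma

Let $X_1,\dots,X_n$ be Priestley spaces, and give their product the product order and topology. A *box* is a set $a_1\times\dots\times a_n$ with *sides* $a_i\in D(X_i)$.

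**Lemma.**

(a) *Let $K,K'$ be closed subsets of the product. Every box meeting $K$ meets $K'$ if and only if $K\subseteq{\downarrow}K'$. In particular, they meet the same boxes if and only if ${\downarrow}K={\downarrow}K'$.*

(b) *Suppose certain boxes are called null, and that whenever all sides but the $i$-th are fixed, the $i$-th sides giving a null box form an ideal of $D(X_i)$. Then every box covered by null boxes is null.*

*Proof.* (a) Boxes are upsets, which gives "if". Conversely, let $x\in K$. The boxes containing $x$ are closed sets, are stable under finite intersections, and all meet $K'$. By compactness their intersection, which is ${\uparrow}x$, meets $K'$.

(b) By compactness, the box $a=\prod a_i$ is covered by finitely many null boxes. For $t\in a_i$, let $m_i(t)$ be the intersection of $a_i$ with all $i$-th sides of these boxes that contain $t$. There are finitely many sets $m_i(t)$, and their union is $a_i$. For $x\in a$, the box $\prod m_i(x_i)$ lies inside any of the covering boxes that contains $x$, so it is null. Taking finite unions, one coordinate at a time, shows that $a$ is null. ∎

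Every set to which we apply (a) is built from closed sets by products, intersections, and images or preimages under continuous maps of compact Hausdorff spaces. It is therefore closed.

## 4. Proof of the theorem

Steps 1–3 hold for arbitrary Priestley spaces. The letters $a,b,c$ denote clopen upsets.

### Step 1. Admissible compositions on $X$ correspond bijectively to residuated operations on $D(X)$

For any downset $T$ of $X\times X\times X^\partial$, viewed as a composition, the definitions give
$$T\text{ misses }a\times b\times\bar c\iff a\bullet b\subseteq c\iff a\subseteq c/b\iff b\subseteq a\backslash c. \tag{3}$$
So an admissible $\circ$ yields a residuated operation $\bullet$, and $\bullet$ determines $\circ$ by (1).

Conversely, let $*$ be an operation on $D(X)$ with residuals $/_*$ and $\backslash_*$. Call $a\times b\times\bar c$ *null* if $a*b\subseteq c$. By residuation, fixing any two sides leaves a principal ideal of choices for the third. Let $T$ be the complement of the union of the null boxes. It is a closed downset, and by Lemma (b) it misses exactly the null boxes. Thus (3) gives
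$$a\bullet b\subseteq c\iff a*b\subseteq c,\qquad a\subseteq c/b\iff a\subseteq c/_*b,\qquad b\subseteq a\backslash c\iff b\subseteq a\backslash_*c .$$

The sets $a\bullet b$, $\overline{c/b}$ and $\overline{a\backslash c}$ are projections of the intersections of $T$ with $a\times b\times X$, $X\times b\times\bar c$ and $a\times X\times\bar c$. They are closed downsets of $X^\partial$, $X$ and $X$ respectively. The three equivalences say that they meet the same one-sided boxes as $a*b$, $\overline{c/_*b}$ and $\overline{a\backslash_*c}$. By Lemma (a), they equal these sets.

So $T$ induces the given operations, and (S1) holds. Every triple outside $T$ lies in a null box, which gives (S2).

### Step 2. The monoid laws correspond to (2)

Fix $E\in D(X)$. In each row below, a point $w$ lies in the left or right side of the law exactly when the box meets the corresponding set.

| Law | Box | Left set | Right set |
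|---|---|---|---|
| $a\bullet b=b\bullet a$ | $a\times b$ | $\{(x,y):w\in x\circ y\}$ | $\{(x,y):w\in y\circ x\}$ |
| $(a\bullet b)\bullet c=a\bullet(b\bullet c)$ | $a\times b\times c$ | $\{(x,y,z):w\in(x\circ y)\circ z\}$ | $\{(x,y,z):w\in x\circ(y\circ z)\}$ |
| $a\bullet E=a$ | $a$ | $\{x:w\in x\circ E\}$ | $\{x:x\le w\}$ |

All six sets are closed downsets. By Lemma (a), each law holds exactly when its two sets are equal for every $w$. These equalities amount to (2), because commutativity turns the inclusion in (2) into an equality:
$$x\circ(y\circ z)=(z\circ y)\circ x\subseteq z\circ(y\circ x)=(x\circ y)\circ z.$$

### Step 3. Homomorphisms correspond to the forth and back conditions

Let $g:X\to X'$ be continuous and monotone, where both spaces carry admissible compositions. Let $T_i(w)$ be the slice of $T$ with $i$-th coordinate $w$. It is a closed downset in the product of the other two factors. By definition,
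$$\begin{aligned} w\notin c/b&\iff T_1(w)\text{ meets }b\times\bar c,\\ w\notin a\backslash c&\iff T_2(w)\text{ meets }a\times\bar c,\\ w\in a\bullet b&\iff T_3(w)\text{ meets }a\times b. \end{aligned}$$
So $g^{-1}$ preserves the $i$-th of these operations exactly when $(g\times g)[T_i(w)]$ and $T'_i(gw)$ meet the same boxes for every $w$. By Lemma (a), this means
$${\downarrow}(g\times g)[T_i(w)]=T_i'(gw)\quad\text{for all }w.$$
The inclusion $\subseteq$ is (Forth), and $\supseteq$ is (Back $i$). Preservation of the unit is the condition $g^{-1}E'=E$.

### Step 4. Quantifiers and equality

Let $p:Y\to Z$ be continuous and monotone, and let $a\in D(Y)$ and $e\in D(Z)$. The condition
$$e\subseteq b\iff a\subseteq p^{-1}b\qquad\text{for all }b\in D(Z)$$
says that $e$ and $p[a]$ meet the same boxes $\bar b$ of $Z^\partial$. By Lemma (a), it holds exactly when $e=\exists_pa$.

Hence $p^{-1}$ has a left adjoint exactly when $\exists_p$ preserves clopen upsets, and the adjoint is then $\exists_p$. Reversing the orders gives the same statement for right adjoints and $\forall_p$. So a functor $R$ into BI spaces satisfies (I2) exactly when $DR$ satisfies (H2).

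Now take $p=R(\Delta_S)$ and $a=\top$. The range of an Esakia morphism is an upset, so $\exists_p\top$ is the range of $p$. Thus (I1) is equivalent to (H1), and $e_S$ is this range.

Condition (M1) then reads $\lambda_{S\times S}^{-1}e'_S\subseteq e_{LS}$. The reverse inclusion follows from $\lambda_{S\times S}R(\Delta_{LS})=R'(\Delta_S)\lambda_S$. So (M1) says exactly that $\lambda^{-1}$ preserves equality.

### Step 5. Squares

Take a square $kp=p'h$ as in Section 2. For $z\in Z$ and $a\in D(Y')$,
$$z\in\exists_ph^{-1}a\iff a\text{ meets }h[p^{-1}({\downarrow}z)],\qquad z\in k^{-1}\exists_{p'}a\iff a\text{ meets }p'^{-1}({\downarrow}kz).$$
The first of these closed sets is contained in the second. By Lemma (a), $\exists_ph^{-1}=k^{-1}\exists_{p'}$ holds exactly when
$$p'^{-1}({\downarrow}kz)\subseteq{\downarrow}h[p^{-1}({\downarrow}z)]\quad\text{for all }z.$$
This is (∃). Reversing the orders, $\forall_ph^{-1}=k^{-1}\forall_{p'}$ is equivalent to (∀).

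For the squares in (I3), these two equations are (H∃) and (H∀). For the squares in (M2), they say that $\lambda^{-1}$ preserves $\exists$ and $\forall$.

### Step 6. Conclusion

By Steps 1–3, the ILGL or BI structures on an Esakia space $X$ correspond bijectively to those on $D(X)$. Moreover, an Esakia morphism $g$ respects the structure exactly when $Dg$ does. The classical duality therefore lifts, as follows.

Given an algebra $A$, transport its operations along $\theta_A$ to $D\mathrm{Pr}A$, and give $\mathrm{Pr}A$ the corresponding structure. Then:

- $\theta_A$ is an isomorphism by construction.
- For a homomorphism $f$, the map $\mathrm{Pr}f$ is a morphism, since $D\mathrm{Pr}f=\theta f\theta^{-1}$.
- $\eta_X$ is an isomorphism, since $D\eta_X=\theta_{DX}^{-1}$.

Naturality is inherited from the classical duality. By (1), $F''\in F\circ F'$ holds exactly when $a*b\in F''$ for all $a\in F$ and $b\in F'$. Also $E=\theta(1)$. So these are the functors of [DP].

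By Steps 4 and 5, $R$ is an indexed space exactly when $DR$ satisfies (H1), (H2) and (H∃). Likewise, $(L,\lambda)$ is a morphism exactly when $(L,D\lambda)$ preserves equality and $\exists$. Adding (∀) corresponds to adding (H∀) for objects and preservation of $\forall$ for morphisms. The same three observations now apply pointwise, with natural isomorphisms $(\mathrm{Id},\theta_{P(-)})$ and $(\mathrm{Id},\eta_{R(-)})$. This proves part 3 and the final assertion.

Restricting to Boolean algebras and discrete orders gives the LGL and BBI cases. ∎

## 5. Condition (∀) cannot be omitted

In [DP], the passage from indexed frames to hyperdoctrines is checked for $\exists$ only. The corresponding claims for $\forall$ fail, both for objects and for morphisms.

In both examples we take $*=\wedge$ and $1=\top$. Every Heyting homomorphism is then a BI homomorphism. By part 1 of the theorem, Esakia spaces and their morphisms become BI spaces and BI morphisms.

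**Objects.** Let $\mathcal C$ be the category of nonempty finite sets. Let $R(S)$ be $S\times S$ with the diagonal collapsed to one point $\infty$, and write $[u,v]$ for the class of $(u,v)$. Make $\infty$ the greatest element and all other points pairwise incomparable, and use the discrete topology. Put $R(f)[u,v]=[fu,fv]$. Since ${\uparrow}x=\{x,\infty\}$, each $R(f)$ is an Esakia morphism. Conditions (I1) and (I2) are trivial.

To check (I3), let $z=[\gamma_1,\gamma_2]$ and $p'y'\le kz$.

- If $kz=\infty$, take $y=[(\gamma_1,u),(\gamma_2,u)]$ for any $u\in S$. Then $py=z$ and $hy=\infty\ge y'$.
- Otherwise $kz$ is minimal, so $y'=[(s\gamma_1,u_1),(s\gamma_2,u_2)]$ for some $u_1,u_2$. Then $y=[(\gamma_1,u_1),(\gamma_2,u_2)]$ has $py=z$ and $hy=y'$.

So $R$ is an indexed BI space in the sense of [DP].

Now let $s$ be the inclusion $\{0\}\to\{0,1\}$ and let $S=\{0,1\}$. The point $y'=[(1,0),(1,1)]$ is minimal, lies outside the range of $h$, and has $p'y'=\infty$. For the upset $a=\overline{\{y'\}}$ we get
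$$\forall_ph^{-1}a=\{\infty\},\qquad k^{-1}\forall_{p'}a=\varnothing.$$
Thus $DR$ violates (H∀) and is not a BI hyperdoctrine.

**Morphisms.** A complete Heyting algebra $H$ gives a hyperdoctrine $S\mapsto H^S$ over sets. Its quantifiers are joins and meets, and equality is the characteristic function of the diagonal.

Let $H$ be the algebra of open subsets of $\mathbb R$, and $B$ the algebra of regular open subsets. Double negation $H\to B$ is a Heyting homomorphism preserving all joins. So the induced maps $H^S\to B^S$ preserve equality and $\exists$. They do not preserve $\forall$: the sets $\mathbb R\setminus\{r\}$, for $r\in\mathbb R$, have meet $\varnothing$, but each is sent to $\top$.

By Steps 4 and 5, the dual satisfies (M1) and (M2) but not (∀). So the printed definition admits too many morphisms, even between duals of hyperdoctrines.

## 6. The De Morgan and sub-classical dualities

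These are the remaining duality theorems stated in [DP]. They are not needed above.

**DMBI and CBI.** The algebras are (B)BI algebras with a constant $0$ such that ${\sim}a=0/a$ is an involution. Equivalently, they carry an order-reversing involution $\sim$ with
$$a*b\le c\iff{\sim}c*b\le{\sim}a. \tag{4}$$
Indeed, given $0$, both sides say $a*b*{\sim}c\le0$. Conversely, put $0={\sim}1$ and take $c=0$ in (4).

The spaces are (B)BI spaces with a continuous order-reversing involution $-$ such that $z\in x\circ y$ implies $-x\in(-z)\circ y$. Morphisms commute with $-$.

Priestley duality for maps $X^\partial\to X$ matches the two kinds of involution by ${\sim}a=\overline{-a}$, and it matches the maps commuting with them. Law (4) says that $T$ meets the same boxes as its image under the involution $(x,y,z)\mapsto(-z,y,-x)$. Both sets are closed downsets. By Lemma (a), (4) holds exactly when they are equal, which is the stated condition on spaces.

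**Bi(B)BI.** The algebras are (B)BI algebras with a constant $0$, a commutative operation $\oplus$, and an operation $\ominus$ satisfying $a\le b\oplus c\iff a\ominus b\le c$. On $D(X)$, these data amount to a commutative residuated operation $\bar a\star\bar b=\overline{a\oplus b}$ on $D(X^\partial)$ and an element $U=\bar0$.

The spaces of [DP] carry a commutative admissible composition $\triangledown$ on $X^\partial$ and a set $U\in D(X^\partial)$. Steps 1–3, applied to $X^\partial$, and Step 6 give the duality. Morphisms satisfy the forth and back conditions for $\triangledown$ on $X^\partial$, together with $g^{-1}U'=U$. The last condition, which is preservation of $0$, must be added to the list in [DP].

There are five optional axioms. Three of them are the inclusions
$$(a\star b)\star c\subseteq a\star(b\star c),\qquad a\star U\subseteq a,\qquad a\subseteq a\star U$$
on $D(X^\partial)$. By Lemma (a), they are equivalent to the corresponding inclusions between the sets in Step 2, which are their frame conditions in [DP].

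The fourth is $a\subseteq a\star a$, or equivalently $a\cap b\subseteq a\star b$. By (1), it says $x\in x\triangledown x$.

The fifth is $a*(b\oplus c)\le(a*b)\oplus c$. Substituting $b=d\ominus c$ in one direction and $d=b\oplus c$ in the other shows that it is equivalent to $(a*d)\ominus c\le a*(d\ominus c)$. A point $w$ lies in the left or right side of this inequality exactly when $a\times d\times\bar c$ meets, respectively,
$$\{(x,y,v):(x\circ y)\cap(w\triangledown v)\neq\varnothing\}\quad\text{or}\quad\{(x,y,v):\exists u\ (w\in x\circ u\text{ and } y\in u\triangledown v)\}.$$
Both are closed downsets of $X\times X\times X^\partial$. By Lemma (a), the axiom holds exactly when the first is contained in the second for every $w$. This is the Weak Distributivity condition of [DP].
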